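\documentclass[a4paper]{scrartcl}

\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{defin}{Definition}
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{remark}[defin]{Remark}
\newtheorem{proposition}[defin]{Proposition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\Nm}{Nm}

\title{Perfect burst-correcting codes exist for every burst length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We construct perfect linear codes correcting a single burst of length at most $b$ for every $b$, every finite field, and every sufficiently large redundancy.
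To our knowledge, no nontrivial example with $b\ge 3$ was known.
The proof carries the special flat of a lifted maximum rank distance code over to parity-check matrices.

\smallskip
\noindent\textbf{Keywords:}
Burst-correcting codes, perfect codes, Abramson bound, finite projective spaces, lifted maximum rank distance codes, combinatorics.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Let $\F_q$ be the field with $q$ elements and write $[x]_q=(q^x-1)/(q-1)$.
A nonzero vector in $\F_q^n$ is a \emph{burst} of length at most $b$ if its nonzero entries lie in $b$ consecutive positions.
A code $C\subseteq\F_q^n$ is \emph{$b$-burst-correcting} if every codeword can be recovered after at most one such burst has been added to it.
For $n\ge b-1$, counting the bursts gives the sphere-packing bound
\[
\#C\cdot q^{b-1}\bigl((q-1)(n-b+1)+1\bigr)\le q^n,
\]
and $C$ is called \emph{perfect} if equality holds.

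The basic problem for linear codes is to find the largest length $N_q(r,b)$ of a $b$-burst-correcting code with redundancy $r$.
For $r\ge b$, the sphere-packing bound reads
\begin{equation}\label{eq:bound}
N_q(r,b)\le [r-b+1]_q+b-1,
\end{equation}
with equality iff there is a perfect linear code of redundancy $r$.
If bursts may wrap around the end of the word, we call them \emph{cyclic bursts} and denote the largest length by $N^\circ_q(r,b)$.
The code itself need not be cyclic.
The corresponding count is the Abramson bound
\begin{equation}\label{eq:abramson}
N^\circ_q(r,b)\le [r-b+1]_q .
\end{equation}

For $b=1$ both bounds are met by the Hamming codes.
The study of $b\ge2$ goes back to Abramson~\cite{Abramson} and Fire~\cite{Fire}.
Abdel-Ghaffar, McEliece, Odlyzko, and van Tilborg~\cite{AMOT} proved that, for each $b$, binary cyclic codes attain \eqref{eq:abramson} for infinitely many $r$.
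Abdel-Ghaffar~\cite{AG} extended this to $\F_q$, under a condition on $q$ and $b$ that is necessary for cyclic codes.
These codes are not perfect, since they miss \eqref{eq:bound} by $b-1$.
Etzion~\cite{Etzion2001} constructed perfect binary codes for $b=2$ and all $r\ge5$.
Wei and Schwartz~\cite{WS} constructed perfect codes for bursts of length $2$ with errors of limited magnitude.
As far as we know, the existence of perfect codes of positive dimension has remained open for every $b\ge3$; see \cite{EtzionBook} for background.

Our main result answers this question and determines both maximum lengths for large $r$.

\begin{proposition}\label{prop:main}
For every prime power $q$ and every $b\ge2$ there is an $r_0$ such that
\[
N_q(r,b)=[r-b+1]_q+b-1
\qquad\text{and}\qquad
N^\circ_q(r,b)=[r-b+1]_q
\]
for all $r\ge r_0$.
In particular, there is a perfect linear $b$-burst-correcting code over $\F_q$ for every redundancy $r\ge r_0$.
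\end{proposition}

The plan of the proof comes from constant dimension codes.
A lifted maximum rank distance (LMRD) code covers, exactly once, each subspace of a certain dimension that is disjoint from a \emph{special flat} $\Gamma$~\cite[Lemma~4]{ES}.
Heinlein~\cite{Heinlein} used this to control all further codewords by their intersections with $\Gamma$, and conversely to build codewords by extending subspaces of $\Gamma$.
We divide the space of syndromes in the same way.
One cyclic sequence of columns covers everything outside $\Gamma$, and the points of $\Gamma$ are extended to short sequences that meet $\Gamma$ only there.
Every coset of a maximum rank distance (MRD) code lifts to a cover of the same points, and this lets us join all sequences into one.

We also use ideas from design theory.
Solving the problem over the integers first is due to Graver and Jurkat~\cite{GJ} and Wilson~\cite{WilsonSigned}.
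Removing the signs by splitting and elimination follows Keevash~\cite{Keevash}, cf.~\cite{KSS} for subspaces.
Our exchange step is a version of the classical switch between the two rulings of a Segre variety.
Prescribing cyclotomic classes goes back to Wilson~\cite{WilsonCyc}, and Weil's bound was applied to burst-correcting codes in~\cite{AMOT}.

Section~\ref{sec:preliminaries} translates the problem into geometry and states two tools.
Section~\ref{sec:inside} deals with the special flat and Section~\ref{sec:outside} with its complement.
The parts are assembled in Section~\ref{sec:proof}.
Section~\ref{sec:lengths} compares the resulting lengths with earlier ones, and Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:preliminaries}

We fix $q$ and $b\ge2$.
All vector spaces are finite-dimensional over $\F_q$, and $\PP(U)$ is the set of points, i.e., $1$-dimensional subspaces, of $U$.
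Unit vectors are denoted by $e_i$ and concatenation of sequences by ``$\mid$''.

A \emph{path} in $U$ is a sequence $h=(h_1,\ldots,h_n)$ of vectors of $U$ with $n\ge b-1$.
The \emph{bursts of the path} are the bursts $c\in\F_q^n$ of length at most $b$ whose first nonzero entry is $1$.
There are $(n-b+1)q^{b-1}+[b-1]_q$ of them.

A \emph{cycle} in $U$ is a sequence of vectors indexed by $\Z/n\Z$ with $n\ge2b-1$.
The \emph{bursts of the cycle} are the $nq^{b-1}$ vectors
\[
e_i+c_1e_{i+1}+\cdots+c_{b-1}e_{i+b-1}
\qquad(i\in\Z/n\Z,\ c_j\in\F_q).
\]
In both cases distinct bursts are not proportional; for cycles this uses $n\ge2b-1$.
The \emph{range} of a burst is the interval from its first to its last nonzero position.

\begin{defin}
The \emph{syndrome} of a burst $c$ of a path or cycle $h$ is $ch=\sum_i c_ih_i$.
The \emph{cover} of $h$ is the formal sum
\[
\cov(h)=\sum_c\langle ch\rangle
\]
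over all its bursts, taken in the free abelian group on the points and the zero space.
The cover of a family is the sum of the covers of its members.
We identify a set of points with the sum of its elements.
A family, or a single path or cycle, is a \emph{packing} if its cover is a set of points.
It \emph{avoids} a subspace $\Gamma$ if none of its syndromes lies in $\Gamma$.
\end{defin}

A linear code is $b$-burst-correcting iff the columns of a parity-check matrix form a path that is a packing.
For cyclic bursts, the same holds with cycles in place of paths.
Since $[r]_q-[b-1]_q=q^{b-1}[r-b+1]_q$, counting bursts gives \eqref{eq:bound}, \eqref{eq:abramson}, and the following reformulation.

\begin{lemma}\label{lem:dictionary}
Let $\dim V=r\ge b$.
A path with cover $\PP(V)$ gives equality in \eqref{eq:bound}.
A cycle with cover $\PP(V)-\PP(S)$, where $S\le V$ and $\dim S=b-1$, gives equality in \eqref{eq:abramson}.
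\end{lemma}

Suppose that a path $(h\mid w)$ ends and a path $(w\mid h')$ starts with the same $b-1$ entries $w$.
Every burst of the glued path lies in one of the two, so
\begin{equation}\label{eq:glue}
\cov(h\mid w\mid h')=\cov(h\mid w)+\cov(w\mid h')-\cov(w).
\end{equation}

We need two known results.
The first is a standard consequence of Weil's bound.

\begin{lemma}\label{lem:weil}
Let $E=\F_{q^\ell}$ with $\ell\ge2$, let $F$ be a finite extension of $E$, and let $\Nm\colon F\to E$ be the norm.
Let $1\le m\le D$, let $a_1,\ldots,a_m\in F$ be distinct, and let $n_1,\ldots,n_m\in E^*$.
Then at least $(\#F-D)q^{-\ell D}-D\sqrt{\#F}$ elements $y\in F$ satisfy $\Nm(y+a_j)=n_j$ for all $j$.
\end{lemma}
\begin{proof}
Let $\psi$ be a character of $E^*$ of order $e=q^\ell-1$.
Then $\chi=\psi\circ\Nm$ has order $e$, and we set $\chi(0)=0$.
The number of solutions is
\[
e^{-m}\sum_{k\in\{1,\ldots,e\}^m}\ \prod_j\psi(n_j)^{-k_j}\sum_{y\in F}\chi\Bigl(\prod_j(y+a_j)^{k_j}\Bigr).
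\]
For $k=(e,\ldots,e)$ the inner sum is $\#F-m$.
Weil's bound \cite[Theorem~5.41]{LN} states that $|\sum_y\chi(g(y))|\le(m-1)\sqrt{\#F}$ if $g$ is monic, is not an $e$-th power, and has $m$ distinct roots in its splitting field.
It applies to all other $k$.
\end{proof}

A permutation of a finite set is called \emph{cyclic} if it has a single orbit.

\begin{lemma}[cf.~\cite{Bertram}]\label{lem:bertram}
Every even permutation of a finite nonempty set is a product of two cyclic permutations.
\end{lemma}

\section{Covering the special flat}\label{sec:inside}

Throughout this section, $\Gamma$ is a vector space with $\dim\Gamma\ge3b$.

First, we allow negative multiplicities.
Let $\cD$ be the directed graph whose vertices are the $(b-1)$-tuples and whose arcs are the $b$-tuples of vectors of $\Gamma$.
The arc $(h_1,\ldots,h_b)$ leads from its tail $(h_1,\ldots,h_{b-1})$ to its head $(h_2,\ldots,h_b)$, and its cover is defined as
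\[
\sum_{c_2,\ldots,c_b\in\F_q}\langle h_1+c_2h_2+\cdots+c_bh_b\rangle .
\]
Let $\cD^*$ be the subgraph formed by the linearly independent tuples.

In either graph, a \emph{flow} is an integer combination of arcs.
Its cover and its \emph{boundary}, which is head minus tail for a single arc, are defined by linearity.
A \emph{circulation} is a flow with boundary zero.
The blocks of $b$ consecutive entries of a cycle in $\Gamma$ form a circulation with the same cover as the cycle.

In both graphs all in-degrees and out-degrees are equal, so the sum $\mathbf 1$ of all arcs is a circulation.
Both graphs are strongly connected: from $w$ to $w'$ we may walk along $(w\mid w''\mid w')$, where $w''$ consists of $b-1$ vectors that are independent modulo $\langle w,w'\rangle$.
By Euler's theorem, a circulation that is positive on all arcs therefore comes from a single cycle.
This cycle can be written so that it ends with any given vertex.

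\begin{lemma}\label{lem:signed}
In $\cD$ as well as in $\cD^*$, the cover of any flow is also the cover of a circulation.
\end{lemma}
\begin{proof}
Call two vertices equivalent if their difference is the boundary of a flow with cover zero.
The coefficients of a boundary sum to zero, so it suffices to show that all vertices are equivalent.

We prove by induction on $j$ that vertices differing only in position $j$ are equivalent.
Let $w$ be a vertex, let $z\notin\langle w\rangle$, and let $w^z$ arise from $w$ by adding $z$ to the $j$-th entry.
Then $(w\mid z)$ and $(w^z\mid z)$ are arcs with the same cover.
Their heads are equal if $j=1$.
If $j>1$, they differ only in position $j-1$ and are equivalent by induction.
Hence the tails $w$ and $w^z$ are equivalent.
Now let $w$ and $w'$ differ only in position $j$, and choose $y\notin\langle w,w'\rangle$.
By what we have just shown, both are equivalent to the vertex obtained by putting $y$ in position $j$.

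Finally, for arbitrary $w$ and $w'$, choose $w''$ as above.
Substituting its entries one at a time shows that $w$ and $w'$ are both equivalent to $w''$.
\end{proof}

Second, we remove the signs in a larger space.
Let $\mu\colon\F_q^n\times\F_q^m\to U$ be bilinear, where $n,m\ge2b-1$.
Let $c$ and $d$ run through the bursts of cycles of length $n$ and $m$, respectively.
The \emph{rows} $\mu(\cdot,d)=(\mu(e_i,d))_i$ and the \emph{columns} $\mu(c,\cdot)=(\mu(c,e_j))_j$ are cycles, and
\begin{equation}\label{eq:segre}
\sum_d\cov\mu(\cdot,d)=\sum_{c,d}\langle\mu(c,d)\rangle=\sum_c\cov\mu(c,\cdot).
\end{equation}

\begin{lemma}\label{lem:trade}
Let $Y\subseteq\PP(\Gamma)$ be a set of points that is the cover of a flow in $\cD^*$, and let $\varepsilon\in\{0,1\}$.
Then there are a space $U\ge\Gamma$ and two packings $\cA^+$ and $\cA^-$ of cycles in $U$ such that $\cA^-$ avoids $\Gamma$,
\[
\cov\cA^+=\cov\cA^-+Y,
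\qquad\text{and}\qquad
\#\cA^++\#\cA^-\equiv\varepsilon\pmod 2 .
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:signed}, $Y$ is the cover of a circulation $f$ in $\cD^*$.
For large $k$, the identities
\[
f=(f+k\mathbf 1)-k\mathbf 1=(f+k\mathbf 1)-(k-1)\mathbf 1-\mathbf 1
\]
express $f$ by two or by three positive circulations.
Hence $Y$ is a signed sum of the covers of $s$ cycles in $\Gamma$ without zero syndromes, where we may choose $s\in\{2,3\}$.
We take $s\equiv\varepsilon+\#Y\pmod 2$.
We now modify this signed family without changing the signed sum of its covers.
Put $\beta=2bq^{b-1}$, the number of bursts of a cycle of length $2b$, and note that $\beta$ is even.

\emph{Splitting.}
For each of the $s$ cycles $z$, say of length $n$, add a new direct summand $\F_q^n\otimes\F_q^{2b-1}$ to the ambient space.
Define a bilinear map on $\F_q^n\times\F_q^{2b}$ by
\[
\mu(c,d)=d_1\,(cz)+c\otimes(d_2,\ldots,d_{2b}).
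\]
The row for $d=e_1$ is $z$.
Using \eqref{eq:segre}, replace $z$ by all columns, with the sign of $z$, and by the other $\beta-1$ rows, with the opposite sign.

For bursts $c$ and $d\ne e_1$, the points $\langle\mu(c,d)\rangle$ lie outside $\Gamma$.
They are pairwise distinct.
Indeed, if $\mu(c,d)=\lambda\mu(c',d')$, then the tensor parts give $c=c'$ and $d_j=\lambda d'_j$ for $j\ge2$.
Since $cz\neq0$, also $d_1=\lambda d'_1$, and so $d=d'$.

After splitting, every covered point outside $\Gamma$ is thus covered exactly once with each sign.
The remaining rows avoid $\Gamma$.
The column $\mu(c,\cdot)$ has $2b$ linearly independent entries, the first of which is $cz$, and its span meets $\Gamma$ in $\langle cz\rangle$.

\emph{Elimination.}
For $x\in\PP(\Gamma)$, the number of positive columns covering $x$ minus the number of negative ones is $1$ if $x\in Y$ and $0$ otherwise.
So we can pair each negative column $y'$ covering $x$ with its own positive column $y$ covering $x$.
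The two come from different cycles $z$, hence their spans meet exactly in $x$.
Rescaling $y'$, we may assume $y_1=y'_1$.

For each pair, define a bilinear map on $\F_q^{2b}\times\F_q^{2b}$ by $\mu(e_i,e_1)=y_i$ and $\mu(e_1,e_j)=y'_j$, taking new basis vectors for the $\mu(e_i,e_j)$ with $i,j\ge2$.
All $\mu(e_i,e_j)$ are linearly independent.
The points $\langle\mu(c,d)\rangle$ are therefore distinct, and those with $c\ne e_1\ne d$ lie outside the previous ambient space.
By \eqref{eq:segre},
\[
\cov(y)-\cov(y')=\sum_{c\ne e_1}\cov\mu(c,\cdot)-\sum_{d\ne e_1}\cov\mu(\cdot,d).
\]
Replace $y$ and $y'$ by the $2(\beta-1)$ signed cycles on the right.
On each side, the cover loses one copy of $x$ and gains each of the new points once.
Nothing else changes.

Let $\cA^+$ and $\cA^-$ consist of the positive and the negative cycles after all pairs have been treated.
They are packings with the required covers, and $\cA^-$ avoids $\Gamma$.

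It remains to count them.
The $s$ original cycles have altogether $\#Y$ bursts modulo $2$.
Splitting thus produces $\#Y+s(\beta-1)\equiv\varepsilon$ cycles modulo $2$, and elimination preserves this parity.
\end{proof}

Third, we turn cycles into paths, so that they can later be joined.
Let $R=\F_q(\alpha)$ be the field with $q^b$ elements.
For any $b$ consecutive exponents $i$, the tuples $(\alpha^ix)_i$ with $x\in R$ form a $b\times b$ MRD code of minimum rank distance $b$.
The next lemma applies the covering property of its lifted cosets along a path.

\begin{lemma}\label{lem:mrd}
Let $h=(h_1,\ldots,h_{2b-2})$ be a path in $U$ that is a packing.
For $x\in R$, define two sequences in $U\oplus R$ by
\[
\lambda_x=(h_i+\alpha^ix)_{1\le i\le b-1},
\qquad
\rho_x=(h_i+\alpha^ix)_{b\le i\le 2b-2}.
\]
There is a set $Q$ of points of $U\oplus R$ outside $U$ such that, for every $u\in R$,
\[
\sum_{x\in R}\cov(\lambda_x\mid\rho_{x+u})=\cov(h)+Q .
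\]
\end{lemma}
\begin{proof}
A burst $c$ of $(\lambda_x\mid\rho_{x+u})$ has the syndrome
\[
ch+\Bigl(\sum_i c_i\alpha^i\Bigr)x+\Bigl(\sum_{i\ge b}c_i\alpha^i\Bigr)u .
\]
The coefficient of $x$ is nonzero because $\alpha$ has degree $b$.
As $x$ varies, the syndrome therefore runs through $ch+R$ exactly once.
Since $h$ is a packing, the points $\langle ch+y\rangle$ are distinct for distinct pairs $(c,y)$ with $y\in R$.
Let $Q$ consist of those with $y\ne0$.
\end{proof}

\begin{defin}\label{def:open}
Let $Z=(z_1,\ldots,z_n)$ be a packing in $U$ that is either a cycle or a path with $n=2b-2$.
Apply Lemma~\ref{lem:mrd} to $h=(z_1,\ldots,z_{2b-2})$.
We define two families of paths, both indexed by $x\in R^*$.

Member $x$ of $\cF(Z)$ is $(\lambda_x\mid\rho_x)$.

Member $x\ne-1$ of $\cG(Z)$ is $(\lambda_x\mid\rho_{x+1})$.
If $Z$ is a cycle, member $-1$ is
\[
(\lambda_{-1}\mid z_b,\ldots,z_n,z_1,\ldots,z_{b-1}\mid\rho_1).
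\]
If $Z$ is a path, member $-1$ is the pair of paths $(\lambda_{-1}\mid\rho_0)$ and $(\lambda_0\mid\rho_1)$.
We regard this pair as a \emph{broken} path that starts with $\lambda_{-1}$ and ends with $\rho_1$.
\end{defin}

\begin{lemma}\label{lem:open}
We have $\cov\cF(Z)=Q$ and $\cov\cG(Z)=Q+\cov(Z)$.
Member $x$ of $\cG(Z)$ starts with $\lambda_x$ and ends with $\rho_{\tau(x)}$, where $\tau$ is an odd permutation of $R^*$.
\end{lemma}
\begin{proof}
Since $(\lambda_0\mid\rho_0)=h$, the first equation is Lemma~\ref{lem:mrd} for $u=0$.
If $Z$ is a path, the second equation is Lemma~\ref{lem:mrd} for $u=1$.

Let $Z$ be a cycle and let $Z'$ be the path $(z_b,\ldots,z_n,z_1,\ldots,z_{b-1})$, which starts with $\rho_0$ and ends with $\lambda_0$.
The bursts of $Z$ that are not bursts of $Z'$ are those of $h$ that lie neither in $\lambda_0$ nor in $\rho_0$.
Hence
\[
\cov(Z)=\cov(Z')+\cov(h)-\cov(\lambda_0)-\cov(\rho_0).
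\]
Two applications of \eqref{eq:glue} show that member $-1$ has the cover
\[
\cov(\lambda_{-1}\mid\rho_0)+\cov(\lambda_0\mid\rho_1)+\cov(Z)-\cov(h).
\]
Adding the other members and using Lemma~\ref{lem:mrd} for $u=1$ gives $Q+\cov(Z)$.

Finally, $\tau(-1)=1$ and $\tau(x)=x+1$ otherwise.
If $p$ is the characteristic, then $\tau$ has $q^b/p$ orbits on $q^b-1$ elements.
The number $q^b-q^b/p$ is even, also for $p=2$ since $b\ge2$.
So $\tau$ is odd.
\end{proof}

\section{Covering the complement of the special flat}\label{sec:outside}

We now cover all points outside $\Gamma$ by a single cycle that contains prescribed paths.
Put $D=bq^{b-1}$ and fix an integer $t>2D$ with $t\equiv1\pmod{q-1}$.

\begin{proposition}\label{prop:layer}
Let $\Gamma\le U$ with $\dim\Gamma\ge3b$.
Let $P_1,\ldots,P_m$, $m\ge1$, be paths in $U$ that form a packing and avoid $\Gamma$.
For every sufficiently large $\ell$ there are a space $V\ge\Gamma$ of dimension $\dim\Gamma+t\ell$, a linear map $\phi\colon U\to V$ fixing $\Gamma$ pointwise, and a cycle $H$ in $V$ with
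\[
\cov(H)=\PP(V)-\PP(\Gamma),
\]
such that $\phi(P_1),\ldots,\phi(P_m)$ occur in $H$ in this cyclic order, separated by nonempty gaps.
\end{proposition}
\begin{proof}
Let $E=\F_{q^\ell}$, $F=\F_{q^{t\ell}}$, and $V=\Gamma\oplus F$.
The norm $\Nm\colon F\to E$ satisfies $\Nm(af)=a^t\Nm(f)=a\Nm(f)$ for $a\in\F_q$.
We can therefore define the \emph{type} of a point $\langle(\gamma,f)\rangle$ with $f\ne0$ as the point $\langle(\gamma,\Nm f)\rangle$ of $\Gamma\oplus E$.
The types are exactly the points of $\Gamma\oplus E$ outside $\Gamma$.

Let $G=\langle\omega\rangle\le F^*$ be the kernel of the norm, acting on $V$ by multiplication in the second component.
Two points outside $\Gamma$ have the same type iff they lie in the same orbit of $G$.
These orbits have length $\#G$, since $G\cap\F_q^*=\{1\}$.
We shall construct a sequence $(\gamma_i,f_i)_{i\in\Z}$ with
\begin{equation}\label{eq:period}
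\gamma_{i+L}=\gamma_i,\qquad f_{i+L}=\omega f_i
\end{equation}
for some $L$, such that the bursts starting in one period produce every type exactly once.
This sequence has period $L\cdot\#G$ and defines the required cycle $H$.

\emph{Step 1: the map $\phi$.}
Write $U=\Gamma\oplus M$ and let $X$ be the set of points covered by $P_1,\ldots,P_m$.
Choose a linear map $\phi_0\colon M\to F$ uniformly at random, and let $\phi$ act as the identity on $\Gamma$ and as $\phi_0$ on $M$.
A point of $X$ is mapped into $\Gamma$ with probability $1/\#F$.

Consider two points of $X$ whose images lie outside $\Gamma$.
If their components in $M$ are proportional, they have representatives with the same component in $M$ and different components in $\Gamma$.
Their images then have different types.
If their components in $M$ are independent, these components have independent uniform images.
The probability that the two points get the same type is then at most $(q-1)\#G/\#F\le1/[\ell]_q$.

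For large $\ell$ we can thus fix $\phi$ so that the points of $X$ are mapped to points outside $\Gamma$ of pairwise different types.

\emph{Step 2: the components in $\Gamma$.}
Put $\mathbf u=\sum_{\gamma\in\Gamma}\langle\gamma\rangle$.
The formal sum of the projections of all types to $\Gamma$ is $[\ell]_q\mathbf u$.

Let $w$ be a basis of a $(b-1)$-dimensional subspace of $\Gamma$.
Then $\mathbf u$ is the sum of the covers of the arcs $(\gamma\mid w)$ of $\cD$, where $\gamma$ runs through representatives of the cosets of $\langle w\rangle$.
By Lemma~\ref{lem:signed}, $\mathbf u$ is the cover of a circulation $g$ in $\cD$.
The circulation $\mathbf 1$ in $\cD$ has the cover $K\mathbf u$, where $K=(q\cdot\#\Gamma)^{b-1}$.
Write $[\ell]_q=k_0+k_1K$ with $0\le k_0<K$.
Then $k_0g+k_1\mathbf 1$ has the cover $[\ell]_q\mathbf u$.

Let $Z_0$ be the cycle in $\Gamma$ formed by the projections of $P_1,\ldots,P_m$, each followed by $2b$ zeros, and let $g_0$ be its circulation.
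Both $g$ and $g_0$ are independent of $\ell$.
Hence $k_0g+k_1\mathbf 1-g_0$ is positive on all arcs for large $\ell$.
It comes from a cycle $Z_1$, which we write so that it ends with $b-1$ zeros.
As $Z_0$ ends in the same way, the cycle
\[
(\gamma_1,\ldots,\gamma_L)=(Z_0\mid Z_1)
\]
has the circulation $k_0g+k_1\mathbf 1$ and the cover $[\ell]_q\mathbf u$.

In the positions of $P_1,\ldots,P_m$ we define $f_i$ so that the entries are those of $\phi(P_1),\ldots,\phi(P_m)$, and we extend by \eqref{eq:period}.
All other positions are called \emph{free}.
Consecutive paths are separated by at least $2b$ free positions.

\emph{Step 3: target norms.}
Let $x$ be a point of $\Gamma$ or the zero space.
By Step~2, the number of bursts $c$ of the cycle $\gamma$ with $\langle c\gamma\rangle=x$ equals the number of types projecting to $x$.
By Step~1, the bursts within the paths $\phi(P_j)$ already have distinct types.
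We can therefore choose $n_c\in E^*$ for all bursts $c$ of $\gamma$ such that
\[
c\longmapsto\langle(c\gamma,n_c)\rangle
\]
is a bijection onto the set of types, and $n_c=\Nm(cf)$ for the bursts within the paths.
By \eqref{eq:period}, $\Nm(cf)$ does not change if $c$ is shifted by $L$.
It remains to achieve $\Nm(cf)=n_c$ for all $c$.

\emph{Step 4: the free positions.}
We treat the free positions $i$ of one period one after another, each together with its shifts by multiples of $L$.
We require that $f_i$ lies outside the span of the already defined $f_j$ with $|j-i|\le2b-2$.
This excludes at most $q^{4b-4}$ values, and the same condition then holds at the shifted positions.

When position $i$ is treated, the already defined $f_j$ with $|j-i|\le b-1$ are linearly independent.
To see this, consider a nontrivial relation among them.
If it involves a free position, the one treated last violates our requirement.
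Otherwise it involves at most $b-1$ consecutive entries of a single path $\phi(P_j)$, and it gives a syndrome of this path in $\Gamma$, contrary to Step~1.

Now consider the bursts $c$ with $c_i\ne0$ for which $f_j$ is already defined in all other nonzero positions $j$.
There are at most $D$ of them.
For each of them the condition $\Nm(cf)=n_c$ reads
\[
\Nm(f_i+a_c)=n_c/c_i,
\qquad\text{where}\quad
a_c=\sum_{j\ne i}(c_j/c_i)f_j .
\]
The $a_c$ are distinct, by the independence just shown and because distinct bursts are not proportional.
By Lemma~\ref{lem:weil}, at least
\[
(q^{t\ell}-D)q^{-\ell D}-Dq^{t\ell/2}
\]
values of $f_i$ satisfy all these conditions.
Since $t>2D$, this exceeds $q^{4b-4}$ for large $\ell$, so $f_i$ can be chosen.

A burst without a nonzero entry in a free position lies within one of the paths.
Every other burst is handled when its last free position is treated.
Thus $\Nm(cf)=n_c$ for all $c$.
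\end{proof}

\section{Proof of Proposition~\ref{prop:main} and final remarks}\label{sec:proof}

Fix $\Gamma$ with $3b\le\dim\Gamma<3b+t$.
We construct the path and the cycle of Lemma~\ref{lem:dictionary} for $r=\dim\Gamma+t\ell$ and all sufficiently large $\ell$.
Since $\dim\Gamma$ can lie in any residue class modulo $t$, this proves Proposition~\ref{prop:main}.

First, we construct the path.
Let $P$ be a path with $2b-2$ linearly independent entries in $\Gamma$, and let $w$ consist of its last $b-1$ entries.
Put $S=\langle w\rangle$.
The set $\PP(\Gamma)-\PP(S)$ is the sum of the covers of the arcs $(\gamma\mid w)$, where $\gamma$ runs through representatives of the points of $\Gamma/S$.
Likewise, $\cov(P)-\PP(S)$ is the sum of the covers of the arcs of $P$.
Hence the set
\[
Y=\PP(\Gamma)-\cov(P)
\]
is the cover of a flow in $\cD^*$.
Take $U$, $\cA^+$, and $\cA^-$ from Lemma~\ref{lem:trade} with $\varepsilon=1$.
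Then $\cZ=\cA^+\cup\cA^-\cup\{P\}$ has an even number of members.

Apply Definition~\ref{def:open} to every $Z\in\cZ$, adding a separate copy of $R$ to $U$ each time.
Put
\[
\cS=\bigcup_{Z\in\cA^-}\cG(Z)\ \cup\bigcup_{Z\in\cA^+\cup\{P\}}\cF(Z),
\qquad
\cS'=\bigcup_{Z\in\cA^-}\cF(Z)\ \cup\bigcup_{Z\in\cA^+\cup\{P\}}\cG(Z).
\]
The sets $Q$ belonging to different $Z$ are disjoint and lie outside $U$.
By Lemmas~\ref{lem:trade} and~\ref{lem:open}, $\cS$ is a packing of unbroken paths that avoids $\Gamma$, and
\begin{equation}\label{eq:difference}
\cov\cS'-\cov\cS=\cov\cA^++\cov(P)-\cov\cA^-=\PP(\Gamma).
\end{equation}
Exactly one member of $\cS'$ is broken.

Both families are indexed by $I=\cZ\times R^*$, and we index the sequences $\lambda$ and $\rho$ by $I$ as well.
Member $i$ of either family starts with $\lambda_i$.
It ends with $\rho_{\pi(i)}$ in $\cS$ and with $\rho_{\pi'(i)}$ in $\cS'$, where $\pi$ and $\pi'$ are permutations of $I$.
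On each set $\{Z\}\times R^*$, the permutation $\pi^{-1}\pi'$ acts as $\tau$ or $\tau^{-1}$.
Since $\tau$ is odd and $\#\cZ$ is even, $\pi^{-1}\pi'$ is even.
By Lemma~\ref{lem:bertram}, there is a cyclic permutation $\sigma$ of $I$ such that
\[
\sigma'=\sigma\pi^{-1}\pi'
\]
is cyclic, too.

Apply Proposition~\ref{prop:layer} to $\cS$, ordered so that member $i$ is followed by member $\sigma(i)$.
In the resulting cycle $H$, the gap after member $i$ leads from $\phi(\rho_{\pi(i)})$ to $\phi(\lambda_{\sigma(i)})$.
Remove the paths $\phi(\cS)$ from $H$ and insert the paths $\phi(\cS')$, keeping each gap between the same two sequences $\phi(\rho_j)$ and $\phi(\lambda_k)$.
Then member $i$ of $\phi(\cS')$ is followed by member $\sigma'(i)$.
Since $\sigma'$ is cyclic and exactly one member is broken, the result is a single path $H'$.

All removed and inserted paths have at least $2b-2$ entries.
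A burst that lies within none of them has a range that meets exactly one gap.
It involves only this gap and the $b-1$ entries on either side of it, so such bursts have the same syndromes in $H$ and $H'$.
As $\phi$ is linear and fixes $\Gamma$ pointwise, \eqref{eq:difference} gives
\[
\cov(H')=\cov(H)-\cov\phi(\cS)+\cov\phi(\cS')=\PP(V).
\]

Second, we construct the cycle.
Take $Y=\PP(\Gamma)-\PP(S)$ and $\varepsilon=0$, and omit $P$ from $\cZ$, $\cS$, and $\cS'$.
Again $\#\cZ$ is even.
Now no member is broken, and the difference in \eqref{eq:difference} is $Y$.
The same substitution yields a single cycle with cover $\PP(V)-\PP(S)$.
Lemma~\ref{lem:dictionary} completes the proof.
\qed

\begin{remark}
In the proof, the number of cycles enters only through its parity.
Splitting and elimination cannot correct this parity, which is why Lemma~\ref{lem:trade} fixes it in the signed solution.
\end{remark}

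\section{Improved code lengths}\label{sec:lengths}

Table~\ref{tab:lengths} compares Proposition~\ref{prop:main} with the earlier constructions.
The last column states whether cyclic bursts are corrected as well.

\begin{table}[ht]
\centering
\caption{Lengths of linear $b$-burst-correcting codes with redundancy $r$, for $b\ge2$}\label{tab:lengths}
\begin{tabular}{l|lll}
source & range & length & cyclic bursts\\
\hline
\cite{Fire} & $q=2$, $r\ge3b-1$ & $\le(2b-1)(2^{r-2b+1}-1)$ & yes\\
\cite{AMOT} & $q=2$, infinitely many $r$ & $2^{r-b+1}-1$ & yes\\
\cite{AG} & suitable $q,b$, infinitely many $r$ & $[r-b+1]_q$ & yes\\
\cite{Etzion2001} & $q=b=2$, $r\ge5$ & $2^{r-1}$ (perfect) & no\\
\hline
Prop.~\ref{prop:main} & all $q,b$, all $r\ge r_0$ & $[r-b+1]_q$ & yes\\
Prop.~\ref{prop:main} & all $q,b$, all $r\ge r_0$ & $[r-b+1]_q+b-1$ (perfect) & no
\end{tabular}
\end{table}

Because every large $r$ occurs, we also obtain the optimal redundancy for every large length.

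\begin{proposition}
For fixed $q$ and $b\ge2$ and all sufficiently large $n$, the smallest redundancy of a linear $b$-burst-correcting code of length $n$ over $\F_q$ is
\[
b-1+\bigl\lceil\log_q\bigl((q-1)(n-b+1)+1\bigr)\bigr\rceil .
\]
\end{proposition}
\begin{proof}
This is the smallest $r$ with $n\le[r-b+1]_q+b-1$, so it is a lower bound by \eqref{eq:bound}.
For large $n$ we have $r\ge r_0$.
The first $n$ columns of a parity-check matrix of a perfect code with redundancy $r$ still form a packing, and they define a code of redundancy at most $r$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that, for every field and every burst length, the counting bounds for linear burst-correcting codes are exact once the redundancy is large.
In particular, perfect burst-correcting codes exist for all $b$.

The threshold $r_0$ of our proof is far from the necessary condition $r\ge2b$ for a code of positive dimension.
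Already the choice $t>2bq^{b-1}$, which is needed for Weil's bound, makes it exponential in $b$.
We do not know whether a threshold linear in $b$ suffices, nor the smallest redundancy of a nontrivial perfect binary code with $b=3$.

\begin{thebibliography}{99}

\bibitem{AG}
K.~A.~S. Abdel-Ghaffar.
On the existence of optimum cyclic burst correcting codes over $GF(q)$.
\emph{IEEE Trans. Inform. Theory}, 34:329--332, 1988.

\bibitem{AMOT}
K.~A.~S. Abdel-Ghaffar, R.~J. McEliece, A.~M. Odlyzko, and H.~C.~A. van Tilborg.
On the existence of optimum cyclic burst-correcting codes.
\emph{IEEE Trans. Inform. Theory}, 32:768--775, 1986.

\bibitem{Abramson}
N.~M. Abramson.
A class of systematic codes for non-independent errors.
\emph{IRE Trans. Inform. Theory}, 5:150--157, 1959.

\bibitem{Bertram}
E.~Bertram.
Even permutations as a product of two conjugate cycles.
\emph{J. Combin. Theory Ser. A}, 12:368--380, 1972.

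\bibitem{Etzion2001}
T.~Etzion.
Constructions for perfect 2-burst-correcting codes.
\emph{IEEE Trans. Inform. Theory}, 47:2553--2555, 2001.

\bibitem{EtzionBook}
T.~Etzion.
\emph{Perfect Codes and Related Structures}.
World Scientific, 2022.

\bibitem{ES}
T.~Etzion and N.~Silberstein.
Codes and designs related to lifted MRD codes.
\emph{IEEE Trans. Inform. Theory}, 59:1004--1017, 2013.

\bibitem{Fire}
P.~Fire.
A class of multiple-error-correcting binary codes for non-independent errors.
Sylvania Report RSL-E-2, 1959.

\bibitem{GJ}
J.~E. Graver and W.~B. Jurkat.
The module structure of integral designs.
\emph{J. Combin. Theory Ser. A}, 15:75--90, 1973.

\bibitem{Heinlein}
D.~Heinlein.
New LMRD bounds for constant dimension codes and improved constructions.
arXiv preprint, January 2018.

\bibitem{Keevash}
P.~Keevash.
The existence of designs.
arXiv:1401.3665, 2014.

\bibitem{KSS}
P.~Keevash, A.~Sah, and M.~Sawhney.
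The existence of subspace designs.
arXiv:2212.00870, 2022.

\bibitem{LN}
R.~Lidl and H.~Niederreiter.
\emph{Finite Fields}.
Cambridge University Press, second edition, 1997.

\bibitem{WS}
H.~Wei and M.~Schwartz.
Perfect codes correcting a single burst of limited-magnitude errors.
\emph{IEEE Trans. Inform. Theory}, 69:951--962, 2023.

\bibitem{WilsonCyc}
R.~M. Wilson.
Cyclotomy and difference families in elementary abelian groups.
\emph{J. Number Theory}, 4:17--47, 1972.

\bibitem{WilsonSigned}
R.~M. Wilson.
The necessary conditions for $t$-designs are sufficient for something.
\emph{Utilitas Math.}, 4:207--215, 1973.

\end{thebibliography}

\end{document}
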